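# The Regularity of Optimal Persuasion

Claude

*Autonomous unpublished manuscript*

**Abstract.** In multi-dimensional moment persuasion, duality describes an optimal signal through the set of posterior means that it induces. I prove that this set is a twice continuously differentiable manifold outside a closed set of probability zero. The result holds in every dimension and for every Hölder prior density that is positive inside a convex state space. The objective must be smooth and satisfy a uniqueness condition and a condition on its inflection points. The optimal signal is then continuously differentiable on an open set of full probability, and it reveals exactly as many dimensions as the objective has convex directions. This yields necessary and sufficient conditions for optimality, in the form of an elliptic system, with no smoothness assumed of the solution. Applications include all nondegenerate quadratic objectives and the Rayo–Segal model with a general acceptance function.

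## 1 Introduction

Kamenica and Gentzkow (2011) reduce persuasion to the choice of a distribution of posterior beliefs. When payoffs depend on the posterior mean of a scalar state, the solutions are built from intervals and are well understood (Dworczak and Martini, 2019; Kleiner, Moldovanu, and Strack, 2021; Arieli et al., 2023). For a vector state, Dworczak and Kolotilin (2024), henceforth DK, use duality to reduce the problem to finding a single closed set, the support of the posterior means.

Duality does not say how regular that set is. Malamud and Schrimpf (2021) call it the optimal information manifold and tie its Hausdorff dimension to the number of convex directions of the objective. For quadratic objectives, it lies in a Lipschitz graph (Kramkov and Xu, 2022; Kramkov and Sîrbu, 2022). But the posterior belief on a pool of states depends on the *curvature* of the set, so an equation for the set requires two derivatives. Existing differential characterizations assume that these derivatives exist. This is true of DK's Proposition 2, which treats a quadratic objective in the plane, and of the equation for regular policies in Malamud, Cieslak, and Schrimpf (2021).

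This paper derives the required smoothness from the primitives. Outside a closed set of probability zero, the optimal posterior means form a $C^{2,\beta}$ manifold (Section 3). On an open set of full probability, the optimal signal is a $C^{1,\beta}$ submersion and the dual price function is $C^{2,\beta}$. The objective need not be quadratic, and its numbers of convex and concave directions are arbitrary and may vary across the state space.

Regularity gives formulas for the posteriors and a characterization of the optimum in every dimension (Section 4). In the model of Rayo and Segal (2010) with a general acceptance function, it gives an ordinary differential equation that the optimal signal must satisfy (Section 5).

The closest mathematical results are the partial regularity theorems for optimal transport maps of De Philippis and Figalli (2015) and Goldman and Otto (2020). From the latter I take the strategy of approximating the solution, in energy, by a solution of a linear equation and iterating across scales. Their theorems concern transport between two given densities. Here the distribution of means is unknown and typically singular, and its support could have holes. The optimality condition is a system. It is also nonlocal, because distant pools bound one another, and it degenerates where nearby pools meet.

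## 2 Model

The state space $\Omega\subset\mathbb R^N$ is compact and convex with non-empty interior. The prior $\mu_0$ has a density $g$ that is $\alpha$-Hölder on $\Omega$, for some $\alpha\in(0,1]$, and positive on $\operatorname{int}\Omega$. The objective $v$ is $C^4$ on a neighborhood of $\Omega$. Set $\beta=\alpha/13$.

A *signal* is a joint distribution $\pi$ of a posterior mean $x$ and a state $\omega$ such that $\omega\sim\mu_0$ and $\mathbb E[\omega\mid x]=x$. Write $\pi_X$ for the distribution of $x$ and $\mu_x$ for the posterior given $x$. The problem is to

$$\text{maximize }\int v(x)\,d\pi_X(x)\text{ over all signals }\pi.\tag{P}$$

Let $\ell_x(\omega)=v(x)+\nabla v(x)\cdot(\omega-x)$ be the tangent plane at $x$. A compact set $S\subset\Omega$ defines a *price function* and, for each $x\in S$, a convex *pool*:

$$p_S(\omega)=\max_{x\in S}\ell_x(\omega),\qquad \Gamma_x=\{\omega\in\Omega:\ p_S(\omega)=\ell_x(\omega)\}.$$

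By DK's Theorems 2 and 6, an optimal signal exists, and a signal $\pi$ is optimal if and only if $S=\operatorname{supp}\pi_X$ satisfies

$$p_S\ge v\ \text{ on }\Omega,\qquad \omega\in\Gamma_x\ \text{ for all }(x,\omega)\in\operatorname{supp}\pi.\tag{D}$$

In that case $p_S=v$ on $S$, by Jensen's inequality.

Let $m(x)$ and $k(x)$ count the positive and negative eigenvalues of $D^2v(x)$. Call $x$ *nondegenerate* if $D^2v(x)$ is invertible. Call a degenerate $x$ a *fold* if $D^3v(x)[e,e,e]\ne0$ for every nonzero $e\in\ker D^2v(x)$. The main theorem uses two conditions.

**(T)** There are no distinct $x,y\in\Omega$ such that $\ell_x=\ell_y$ and $\ell_x\ge v$ on the segment $[x,y]$.

**(F)** Every point of $\operatorname{int}\Omega$ is nondegenerate or a fold.

Condition (T) is the hypothesis of DK's Theorem 7, which shows that it makes the optimal signal unique. It holds whenever $\nabla v$ is injective. Condition (F) allows ordinary inflections, such as that of an S-shaped objective.

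## 3 Regularity

Let $S\subset\Omega$ be compact. A point of $S$ is *regular* if it has an open neighborhood $O\subset\operatorname{int}\Omega$ such that $S\cap O$ is an embedded $C^{2,\beta}$ submanifold and each $x\in S\cap O$ has two properties.

**(R1)** The form $D^2v(x)$ is positive definite on the tangent space $T_x$ and negative definite on
$$L_x=\{l:\ D^2v(x)[l,y]=0\text{ for all }y\in T_x\}.$$

**(R2)** The pool $\Gamma_x$ contains a neighborhood of $x$ in $x+L_x$, and $\ell_{x'}(x)<v(x)$ for all $x'\in S\setminus\{x\}$.

The regular points form a relatively open set $\mathcal M\subset S$. By (R1), its dimension at $x$ is $m(x)$. Dimension $N$ corresponds to full disclosure, and dimension zero to pooling a region with non-empty interior.

**Theorem 1 (Regularity).** *Suppose that (T) and (F) hold. Let $\pi$ be the optimal signal and $S=\operatorname{supp}\pi_X$.*

1. *The closed set $S\setminus\mathcal M$ has probability zero. On each component of $\mathcal M$, the measure $\pi_X$ has a positive continuous density with respect to surface measure.*
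2. *There is an open set $\Omega^\circ$, with $\mu_0(\Omega^\circ)=1$, on which the signal is given by a locally $C^{1,\beta}$ submersion $\chi:\Omega^\circ\to\mathcal M$. The price function $p_S$ is locally $C^{2,\beta}$ on $\Omega^\circ$.*
3. *For every $x\in\mathcal M$, the manifold has dimension $m(x)$ at $x$, and $\chi^{-1}(x)$ is a relatively open convex set of dimension $k(x)$.*

*Proof.* Appendix A.5 deduces the theorem from the results below. ∎

Thus, near almost every state, the Sender announces $m$ differentiable statistics with independent gradients and conceals everything else.

Two ingredients hold without (T) or (F). For the first, let $E_x$ be the linear span of $\operatorname{supp}\mu_x-x$.

**Proposition 1 (Dimension of Posteriors).** *Under any optimal signal, the folds have $\pi_X$-measure zero. For $\pi_X$-almost every nondegenerate $x$, the space $E_x$ has dimension $k(x)$ and $D^2v(x)$ is negative definite on it.*

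*Proof.* The argument is in Appendix A.1. ∎

For the second, call $x\in S$ *simple* if no other point of $S$ has the same gradient $\nabla v(x)$.

**Theorem 2 (Local Regularity).** *Let $\pi$ be any optimal signal and $S=\operatorname{supp}\pi_X$. Then $\pi_X$-almost every simple nondegenerate point of $S$ is regular.*

*Proof.* The argument occupies Appendices A.2 and A.3. ∎

The proof works with the slopes $\nabla v(x)$, $x\in S$. Convexity of prices shows that, near almost every mean, these slopes lie close to the graph of a quadratic polynomial. Such a pointwise expansion does not exclude a Cantor set. The main task is to show that closeness at one scale forces a better approximation at the next scale, around every nearby point.

To do so, I view each state as choosing the highest plane $\ell_x$. Testing the constraint $\mathbb E[\omega\mid x]=x$ against the deviation from the polynomial bounds the energy of that deviation. The normalized deviation then converges to a solution of a linear elliptic system, whose Taylor polynomial supplies the better approximation. The system has no maximum principle, so closeness is measured by the size of the sets where the deviation is large. The inequality $p_S\ge v$ rules out holes, and convexity of the pools controls the influence of distant means.

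Two examples show the limits of these results. Both use the uniform prior on $[0,1]$.

**Example 1 (Singular points occur).** The objective $v(x)=-(x-\frac12)^3$ satisfies (T) and (F). Since $\ell_{5/8}(x)-v(x)=(x-\frac58)^2(x-\frac14)$, condition (D) shows that it is optimal to reveal states below $\frac14$ and pool the others. The point $\frac14\in S$ is not regular, and the signal jumps there.

**Example 2 (Degeneracy must be restricted).** Take a Cantor set $C\subset[0,1]$ of positive measure that contains $0$ and $1$. Let its gaps have midpoints $y_j$ and half-lengths $h_j$. Choose a smooth $\rho:\mathbb R\to[0,1]$ that is positive exactly on $(-1,1)$ and has $\rho(0)=1$, and put $\rho_j(x)=\rho((x-y_j)/h_j)$. Let $\varphi''=\sum_je^{-1/h_j}\rho_j$, and let $p$ be the convex function that equals $\varphi$ on $C$ and is affine on each gap. Then
$$v=\varphi+\sum_j\rho_j\,(p-\varphi)$$
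is $C^\infty$, lies below $p$, and equals $p$ on $S=C\cup\{y_j\}_j$. It is therefore optimal to reveal $C$ and pool each gap. Every point of $S$ is simple, but no point of $C$ is regular.

## 4 Structure of solutions

For $x\in\mathcal M$ and $\omega\in\Gamma_x$, the function $x'\mapsto\ell_{x'}(\omega)$ on $\mathcal M$ is maximized at $x$. Let $M_x(\omega)$ be minus its Hessian there, in an orthonormal basis of $T_x$. If $s\mapsto x(s)$ is a parametrization whose derivatives $\partial_ix$ form that basis at $x$, then

$$M_x(\omega)_{ij}=D^2v[\partial_ix,\partial_jx]-D^3v[\partial_ix,\partial_jx,\omega-x]-D^2v[\partial_{ij}x,\omega-x].$$

Let $J(x)$ be the factor by which the linear map $D^2v(x)$ multiplies $m$-dimensional volume on $T_x$. In dimension zero, $J$ and $\det M_x$ equal one. Write $\mathcal H^j$ for $j$-dimensional Hausdorff measure.

**Proposition 2.** *Let $S\subset\Omega$ be any compact set, with regular part $\mathcal M$. The set $\Omega^\circ=\bigcup_{x\in\mathcal M}\operatorname{relint}\Gamma_x$ is open and differs from $\bigcup_{x\in\mathcal M}\Gamma_x$ by a null set. Each $\omega\in\Omega^\circ$ lies in exactly one pool $\Gamma_{\chi(\omega)}$, and $\chi$ is a locally $C^{1,\beta}$ submersion. For bounded Borel $h$,*

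$$\int_{\Omega^\circ}h(\chi(\omega),\omega)\,d\mu_0=\int_{\mathcal M}\int_{\Gamma_x}h(x,\omega)\,\frac{\det M_x(\omega)}{J(x)}\,g(\omega)\,d\mathcal H^{k}(\omega)\,d\mathcal H^{m}(x),$$

*with $m$ and $k$ taken component by component. If $h$ is continuous, the inner integral is continuous in $x$.*

*Proof.* The argument is in Appendix A.4. ∎

The posterior on a pool is therefore proportional to $g\det M_x$. The determinant accounts for the way neighboring pools fan out.

**Theorem 3 (Characterization).** *Suppose that (T) and (F) hold. A compact set $S\subset\Omega$ is the support of the optimal distribution of posterior means if and only if*

1. *its regular points are dense in $S$, and their pools cover $\Omega$ up to a null set;*
2. *$p_S\ge v$ on $\Omega$;*
3. *every regular point $x$ satisfies*
$$\int_{\Gamma_x}(\omega-x)\,\det M_x(\omega)\,g(\omega)\,d\mathcal H^k(\omega)=0.\tag{E}$$

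*Proof.* The argument is in Appendix A.5. ∎

Locally, $\mathcal M$ is the graph of $k$ functions of $m$ variables, and (E) consists of $k$ second-order equations for them. With the pool held fixed, its linearization in the second derivatives is strongly elliptic.

Equations of this type are known for solutions that are assumed smooth. They appear in DK's Appendix B.7, in Malamud, Cieslak, and Schrimpf (2021), and, for principal curves, in Duchamp and Stuetzle (1996). The new content of Theorem 3 is necessity: the optimum has the derivatives that (E) requires.

## 5 Application: Product recommendations

In Rayo and Segal (2010), a product has profitability $\omega_1$ for the Sender and value $\omega_2$ for the Receiver. The Receiver accepts it if its expected value exceeds a private outside option with distribution function $G$. Hence $v(x)=x_1G(x_2)$. Assume that $G$ is $C^4$ with $G'>0$ on the relevant range.

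**Proposition 3.** *Outside a closed set of probability zero, the optimal posterior means form at most countably many open arcs $\{(f(t),t)\}$, with $f$ locally $C^{2,\beta}$. On each arc, $a=(fG')'/G'$ satisfies $f'+a>0$. The pool of $(f(t),t)$ is a segment*
$$\omega(t,l)=(f(t)-a(t)l,\ t+l),\qquad \underline l_t\le l\le\overline l_t,$$
*with $\underline l_t<0<\overline l_t$. For every $t$ on the arc,*

$$a'(t)=\big(f'(t)+a(t)\big)\,\frac{\int_{\underline l_t}^{\overline l_t}l\,g(\omega(t,l))\,dl}{\int_{\underline l_t}^{\overline l_t}l^2\,g(\omega(t,l))\,dl}.$$

*Proof.* The gradient $(G(x_2),x_1G'(x_2))$ is injective and $\det D^2v=-(G')^2<0$. So Theorems 1 and 3 apply with $m=k=1$. By (R1), a tangent vector $y\neq0$ satisfies $y_2(2G'y_1+x_1G''y_2)>0$. Thus each component of $\mathcal M$ is a graph over $x_2$, and $f'+a>0$. Along the graph,
$$\partial_t\,\ell_{(f(t),t)}(\omega)=G'(t)\,\big[\omega_1-f(t)+a(t)(\omega_2-t)\big].$$
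This derivative vanishes on the pool, which gives the segment. Differentiating again shows that $M_x(\omega(t,l))$ is proportional to $f'+a-a'l$. Substituting into (E) gives the equation. ∎

The pools therefore rotate in the direction set by the prior's first moment along each segment. They stay parallel exactly where that moment vanishes. Malamud and Schrimpf (2021) study the monotonicity of the curve and the slopes of the pools in this model. For $G(t)=t$, the equation is the one that DK obtain when the curve is assumed to be $C^2$.

With $d$ products, $v(x)=\sum_{i\le d}x_iG_i(x_{d+i})$, and the same reasoning gives a $d$-dimensional manifold of means with $d$-dimensional pools. Theorems 1 and 3 also cover every nondegenerate quadratic form. That class includes the objectives solved by Tamura (2018) for Gaussian priors, and those of the multi-asset insider trading model in Kramkov and Sîrbu (2023).

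## 6 Concluding remarks

**The singular set.** Example 1 shows that the exceptional set cannot be removed in general. I have not determined whether it can meet the interior of $\Omega$ when $v$ is quadratic. The exponent $\beta$ was chosen for convenience.

**Bi-pooling.** If (T) fails, several means may share a tangent plane, and the optimal signal need not be unique. Proposition 1 still applies to such means, but Theorem 2 does not.

**Non-linear persuasion.** The proof uses convexity of the pools. An extension to Receivers whose actions depend on more than the posterior mean would need a substitute for that property.

## A Appendix: Proofs

### A.1 Proof of Proposition 1 and a second-order expansion

Fix an optimal $\pi$ and write $p=p_S$. By Alexandrov's theorem (Villani, 2009, Theorem 14.25), there is a Borel set $\mathcal D\subset\operatorname{int}\Omega$ of full measure on which $p$ has a second-order expansion and its subdifferential is differentiable. After discarding a $\pi_X$-null set, assume that $\mu_x$ has mean $x$ and is concentrated on $\mathcal D\cap\Gamma_x$.

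The mean of a measure lies in the relative interior of the convex hull of its support. Hence finitely many points of $\mathcal D\cap\Gamma_x$ have a convex hull that is a neighborhood of $x$ in $x+E_x$. In particular, $x\in\operatorname{int}\Omega$. Near each of those points $p-\ell_x$ grows at most quadratically, so convexity gives

$$0\le(p-\ell_x)(x+l+h)\le C_x|h|^2\quad\text{for small }l\in E_x,\ h\in\mathbb R^N.\tag{1}$$

Thus $p$ is differentiable at $x$. Since $v\le p$, we also have $D^2v(x)[l+h,l+h]\le2C_x|h|^2$ for all $l\in E_x$ and all $h$. So $D^2v(x)$ is negative semidefinite on $E_x$. If $D^2v(x)[l,l]=0$, scaling $l$ shows that $l\in\ker D^2v(x)$. This proves negative definiteness at nondegenerate points.

*Local coordinates.* Let $Y$ be either the set of nondegenerate points or the set of folds in $\operatorname{int}\Omega$. At a fold the kernel is a line, because a cubic form on a plane has a nonzero root. The derivative of $\det D^2v$ along that line is nonzero. In both cases, then, $Y$ is a $C^1$ submanifold whose tangent spaces meet $\ker D^2v$ trivially, and $m$ is locally constant on $Y$.

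The next argument is the standard one for monotone sets (see McCann, Pass, and Warren, 2012). Near $\bar x\in Y$, take linear coordinates with $D^2v(\bar x)=\operatorname{diag}(I_m,-I_k,0)$. Let $s(x)$ be the first $m$ components of $\nabla v(x)$. For $x,x'\in S\cap Y$ near $\bar x$, split $y=x'-x$ as $(y_+,y_-,y_0)$. Monotonicity of $\partial p$ gives $|y_-|^2\le|y_+|^2+o(|y|^2)$. Transversality gives $|y_0|\le C(|y_+|+|y_-|)$. Also $s(x')-s(x)=y_++o(|y|)$. Hence

$$|x'-x|\le C|s(x')-s(x)|\quad\text{on }S'=S\cap Y',\tag{2}$$

where $Y'$ is a small compact neighborhood of $\bar x$ in $Y$. Take it so small that $D^2v$ is positive definite on $\mathbb R^m\times\{0\}$ throughout. The relative interiors of countably many such sets cover $Y$.

*Dimension.* If $m=0$, then $S'$ has at most one point. If that point has positive probability, its posterior has a density and $\dim E_x=N$.

Suppose that $m\ge1$. For $\pi$-almost every $(x,\omega)$, we can write $x=a\omega+(1-a)\omega'$ with $a\in(0,1)$ and $\omega'\in\Gamma_x$. Then
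$$a\,(p-\ell_x)(\omega+h)\ge(v-\ell_x)(x+ah)$$
for small $h$, so $D^2p(\omega)\ge aD^2v(x)$.

Let $T$ be the first $m$ components of $\nabla p$. The last inequality shows that $DT(\omega)$ has rank $m$ for $\pi$-almost every $(x,\omega)$ with $x\in S'$. Moreover, $T(\omega)=s(x)$, which determines $x$ by (2). The set $\mathcal D$ is a countable union of Borel sets on which $T$ is Lipschitz. By the coarea formula, a Borel subset of $\{\operatorname{rank}DT=m\}$ is Lebesgue null if almost every fiber of $T$ meets it in an $\mathcal H^{N-m}$-null set. This has two consequences.

- Under $\pi_X$ restricted to $S'$, the distribution of $s(x)$ is absolutely continuous.
- The $x\in S'$ with $\dim E_x<N-m$ have probability zero, since the sets $x+E_x$ are then $\mathcal H^{N-m}$-null.

A subspace on which $D^2v(x)\le0$ has dimension at most $N-m$, and it contains the kernel if equality holds. So $\dim E_x=N-m$ and $\ker D^2v(x)\subset E_x$ for almost every $x\in Y$. By (1), $v-\ell_x$ has a local maximum at $x$ along $E_x$. That is impossible along the kernel at a fold. This proves Proposition 1. ∎

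**Lemma 1.** *For $\pi_X$-almost every nondegenerate $x$ with $0<m(x)<N$, there is a smooth submanifold $Q$ through $\nabla v(x)$, with tangent space $E_x^\perp$ there, such that*
$$\operatorname{dist}(\nabla v(x'),Q)=o(|x'-x|^2)\quad\text{as }x'\to x\text{ in }S.$$

*Proof.* By (2), $\nabla v(S')$ is the graph of a function $z:I\to\mathbb R^k$ on a compact set $I\subset\mathbb R^m$. For almost every $x\in S'$, the space $E_x$ is transversal to $\mathbb R^m\times\{0\}$. So $E_x=\{(-V^\top n,n):n\in\mathbb R^k\}$ for some matrix $V$. For small $l\in E_x$ and all $x'\in S'$, we have $\ell_{x'}(x+l)\le\ell_x(x+l)$. Therefore
$$(\nabla v(x')-\nabla v(x))\cdot l\le v(x)-\ell_{x'}(x)\le C|x'-x|^2.$$
With $s=s(x)$, this gives an integer $j\ge|V|$ such that
$$|z(s')-z(s)-V(s'-s)|\le j|s'-s|^2\quad\text{for all }s'\in I.$$

As in Calderón and Zygmund (1961), this bound improves to an expansion almost everywhere. Let $I_j$ be the compact set of $s$ at which it holds for some $|V|\le j$. For a component of $z$, let $z^+$ be the infimum of all the resulting upper paraboloids, and let $z^-$ be the supremum of the lower ones. Then $z^+$ is semiconcave, $z^-$ is semiconvex, and $z^-\le z\le z^+$ on $I$, with equality on $I_j$.

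Almost every point of $I_j$ is a density point at which both $z^\pm$ have second-order expansions. There the two expansions agree, so $z$ has a second-order expansion along $I$, with linear part $V$. Let $Q$ be its graph. Absolute continuity of the distribution of $s(x)$ completes the proof. ∎

### A.2 Improving a quadratic approximation

Fix $m,k\ge1$ and put $\gamma=2+1/m$. Write $B_\rho$ for the open ball of radius $\rho$ at the origin. For $W\subset\mathbb R^m$, let
$$[W]_h=|W+B_{\sqrt h}|$$
be the Lebesgue measure of its $\sqrt h$-neighborhood. This is comparable to $h^{m/2}$ times the number of balls of radius $\sqrt h$ needed to cover $W$. It therefore grows by at most a bounded factor if the radius is multiplied by a constant, or if $W$ is replaced by its image under a bounded linear map.

A *menu* is a compact set of *items* $(\sigma,u,e)\in\mathbb R^m\times\mathbb R^k\times\mathbb R$. A *state* $(\xi,n)\in\mathbb R^m\times\mathbb R^k$ chooses an item that maximizes the payoff

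$$\sigma\cdot\xi-\tfrac12M_n[\sigma,\sigma]+n\cdot u-e,\tag{3}$$

where $M_n$ is a symmetric matrix that is affine in $n$. The choice is unique for almost every state. An expression such as $\{\sigma\in B:|u|>h\}$ denotes the set of first coordinates of the items with those properties.

**Lemma 2.** *For each $\kappa\in(0,1)$ there are $\theta\in(0,1/16)$ and $C_*$ with the following property. Let $\Lambda\ge1$, and let $\varepsilon>0$ be sufficiently small given $\kappa$ and $\Lambda$. Put $R=\varepsilon^{-3}$ and $\tau(\sigma)=\Lambda\varepsilon(1+|\sigma|)^{2+\beta}$. Assume:*

**(H1)** *$K$ is a compact convex set with $B_\kappa\subset K\subset B_{1/\kappa}\subset\mathbb R^k$. On $K$, we have $|M_n|\le1/\kappa$ and a measurable weight $0\le\bar g\le1/\kappa$. On $B_\kappa$, we have $M_n\ge\kappa I$ and $\bar g\ge\kappa$.*

**(H2)** *All items have $|\sigma|\le R$ and $|e|\le\Lambda\varepsilon^3$. Each point of $B_2$ is within $\Lambda\varepsilon^3$ of some $\sigma$.*

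**(H3)** *For all $h\ge\varepsilon$ and all unit balls $B$,*
$$[\{\sigma\in B_1:|u|>h\}]_h\le(\varepsilon/h)^\gamma,\qquad[\{\sigma\in B:|u|>h+\tau(\sigma)\}]_h\le(\varepsilon/h)^\gamma.$$

**(H4)** *Let $d\nu=\bar g(n)\,d\xi\,dn$ on $\mathbb R^m\times K$. Every bounded Borel $\mathbb R^k$-valued function $\zeta$ of the chosen item that vanishes for $|\sigma|\ge1$ satisfies*
$$\Big|\int n\cdot\zeta\,d\nu\Big|\le\Lambda\varepsilon^3\sup|\zeta|.$$

*Then there is a polynomial $P:\mathbb R^m\to\mathbb R^k$ of degree at most two, with $\sup_{B_1}|P|\le C_*\varepsilon$, such that*

$$[\{\sigma\in B_\theta:|u-P(\sigma)|>h\}]_h\le\theta^m(\theta^{2+\beta}\varepsilon/h)^\gamma\quad\text{for all }h\ge\theta^{2+\beta}\varepsilon.\tag{4}$$

*Proof.* The constants in $\lesssim$, and those denoted by $C$, may depend on $\kappa,\Lambda,m,k,\beta$. A non-empty set has $[W]_h\ge|B_1|h^{m/2}$. So (H3) implies that $|u|\le1$ when $|\sigma|<1$, and that $|u|\le1+\tau(\sigma)$ for all items.

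For $t\in B_{7/8}$, select measurably an item $(\sigma_t,u_t,e_t)$ with $|\sigma_t-t|\le2\Lambda\varepsilon^3$. By (H3),

$$|\{t:|u_t|>h\}|\le(\varepsilon/h)^\gamma\quad\text{for }h\ge\varepsilon.\tag{5}$$

Let $\lambda=\lambda(n)$ be the least eigenvalue of $M_n$. It is concave in $n$, and $\lambda(0)\ge\kappa$. Along a ray in $K$ from the origin, its slope is at most $-\kappa^2/2$ wherever $\lambda\le\kappa/2$. Hence

$$|\{n\in K:|\lambda(n)|\le a\}|\lesssim a\quad\text{for }a>0.\tag{6}$$

Put $\delta=\varepsilon^{2/3}$. A state with $n\in K$ is *ordinary* if $\lambda\ge\delta$ and $|M_n^{-1}\xi|\le3/4$. It is *stray* if it is not ordinary and chooses an item with $|\sigma|\le1/2$.

For each state, let $t$ be a measurably selected maximizer of $\Phi(y)=y\cdot\xi-\frac12M_n[y,y]$ over $\overline B_{3/4}$. For an ordinary state, $t=M_n^{-1}\xi$. With $(\sigma,u,e)$ denoting the chosen item, define
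$$U=\varepsilon+|u|+|u_t|.$$

**Step 1: Stray states are negligible.** Consider a state that chooses $|\sigma|\le1/2$. Comparison with an item near $\sigma+\xi/|\xi|$ gives $|\xi|\lesssim1$. Comparison with the item at $t$ then gives
$$\Phi\le\Phi(\sigma)+CU\quad\text{on }\overline B_{3/4}.$$

Move from $\sigma$ by $\min\{1/4,\sqrt U\}$ along the gradient, and separately by $\pm1/4$ along a unit eigenvector $y_1$ for $\lambda$. This gives

$$|\xi-M_n\sigma|\lesssim\sqrt U,\qquad\lambda\ge-CU,\qquad|\xi\cdot y_1|\lesssim U+|\lambda|.\tag{7}$$

Put $y=t-\sigma$. Since $\Phi(t)\ge\Phi(\sigma)$, we have $\Phi(\sigma+y/2)\ge\Phi(\sigma)+M_n[y,y]/8$. So $M_n[y,y]\lesssim U$. The matrix $M_n+CUI$ is bounded and positive semidefinite, which yields $|M_ny|\lesssim\sqrt U$. Thus $\xi$ is within $C\sqrt U$ of both $M_n\sigma$ and $M_n\sigma_t$.

If $h<U\le2h$ and $h\ge3\varepsilon$, one of these two items has second coordinate of norm greater than $h/3$. Apply (H3) and sum over dyadic ranges. For each $n$ and all $h>0$,

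$$|\{\xi:\ |\sigma|\le1/2,\ U>h\}|\lesssim(\varepsilon/h)^\gamma.\tag{8}$$

Suppose first that $|\lambda(n)|<\delta$. By (7), the strays with $U\le\delta$ lie in a bounded slab of width $\lesssim\delta$. By (8), the others have measure $\lesssim(\varepsilon/\delta)^2=\delta$. Also by (8), $\int U^2d\xi\lesssim\varepsilon^2$ over the strays, because $\gamma>2$. Hence $\int U\,d\xi\lesssim\varepsilon\sqrt\delta$ over them.

Suppose next that $|\lambda(n)|\ge\delta$. Then every stray has $U\gtrsim|\lambda|$. For $\lambda<0$, this is in (7). For $\lambda>0$, we have $|t|=3/4$, so $|y|\ge1/4$ and $\lambda\lesssim M_n[y,y]\lesssim U$. By (8), the strays have $\xi$-measure $\lesssim(\varepsilon/|\lambda|)^\gamma$, and the integral of $U$ over them is $\lesssim|\lambda|(\varepsilon/|\lambda|)^\gamma$.

Integrating over $n$, using (6) and $\gamma>2$, gives

$$\nu(\text{stray})\lesssim\varepsilon^{4/3},\qquad\int_{\text{stray}}U\,d\nu\lesssim\varepsilon^2.\tag{9}$$

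**Step 2: A bound for ordinary states.** Use coordinates $(t,n)$, in which $d\nu=\bar g\det M_n\,dt\,dn$. Define

$$\phi(t,n)=\max_{\text{items}}\Big\{n\cdot u-e-\tfrac12M_n[\sigma-t,\sigma-t]\Big\}.$$

The chosen item attains this maximum. Put $\Delta=\frac12M_n[\sigma-t,\sigma-t]$ for that item. The function $\phi(\cdot,n)$ is Lipschitz, with $\nabla_t\phi=M_n(\sigma-t)$ almost everywhere. Comparison with the item at $t$ gives

$$\phi\ge n\cdot u_t-C\varepsilon^3,\qquad|\phi|+\Delta\lesssim U.\tag{10}$$

Since $|\sigma-t|^2\le2\Delta/\lambda$, we have $\tau(\sigma)\lesssim\varepsilon+(\varepsilon R^\beta/\delta)\Delta$. Here $\varepsilon R^\beta/\delta=\varepsilon^{1/3-3\beta}$ tends to zero with $\varepsilon$. So $\tau(\sigma)\le C\varepsilon+U/8$.

Fix $n$, and suppose that $h<U\le2h$, with $h/\varepsilon$ above a large constant. Then either $|u_t|>h/4$, which is controlled by (5), or $\sigma$ belongs to
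$$Z=\{\sigma:|u|>h/4+\tau(\sigma)\}.$$
The set $Z$ is empty unless $h\le4$. By (H3), $Z'=Z+B_{\sqrt h/2}$ meets every unit ball in measure $\lesssim(\varepsilon/h)^\gamma$.

Let $E=\{y:M_n[y,y]\le Ch\}$, with $C$ large. In the second case, (10) shows that $Z'\cap(t+E)$ contains a ball of radius $\sqrt h/2$. By Fubini's theorem, the measure of such $t$ is at most

$$Ch^{-m/2}\int_E|Z'\cap(B_1+y)|\,dy\lesssim(\det M_n)^{-1/2}(\varepsilon/h)^\gamma.$$

Summing over dyadic $h$ gives $\int U^2dt\lesssim\varepsilon^2(\det M_n)^{-1/2}$. Now $\det M_n\lesssim\lambda$, and (6) bounds the integral of $|\lambda|^{-1/2}$ over $K$. From here on, integrals against $\nu$ are over ordinary states. We obtain

$$\int\frac{d\nu}{\lambda}\lesssim1,\qquad\int\frac{U^2}{\lambda}\,d\nu\lesssim\varepsilon^2.\tag{11}$$

**Step 3: The energy estimate.** Take a smooth cutoff $0\le\eta\le1$ that is supported in $B_{1/2}$ and equals one on $B_{1/4}$. Define

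$$\mathcal E=\int\eta(\sigma)^2\Delta\,d\nu,\qquad b=\int_{K\cap\{\lambda\ge\delta\}}n\,\bar g\det M_n\,dn.$$

Since $\eta$ is Lipschitz,

$$|\eta(\sigma)^2-\eta(t)^2|\lesssim\eta(\sigma)\sqrt{\Delta/\lambda}+\Delta/\lambda.\tag{12}$$

Apply (H4) to $\eta(\sigma)^2$ times a unit vector. Together with (9)–(12), this gives $|b|\lesssim\sqrt{\mathcal E}+\varepsilon$.

Next apply (H4) to $\zeta=\eta(\sigma)^2u$. By (9) and the identity $n\cdot u=\phi+\Delta+e$,
$$\mathcal E+\int\eta(\sigma)^2\phi\,d\nu\le C\varepsilon^2.$$
By (10)–(12), replacing $\eta(\sigma)$ with $\eta(t)$ in the integral costs at most $C(\varepsilon\sqrt{\mathcal E}+\varepsilon^2)$. By (5),
$$\int\eta(t)^2\,n\cdot u_t\,d\nu=b\cdot\int\eta^2u_t\,dt=O(\varepsilon|b|).$$
Therefore
$$\mathcal E+\int\eta(t)^2(\phi-n\cdot u_t)\,d\nu\le C(\varepsilon\sqrt{\mathcal E}+\varepsilon^2).$$

The integrand on the left is at least $-C\varepsilon^3$, so $\mathcal E\lesssim\varepsilon^2$. Also $\eta(t)^2\Delta\lesssim\eta(\sigma)^2\Delta+U^2/\lambda$. Hence

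$$\int\Big[\big(\eta(\sigma)^2+\eta(t)^2\big)\Delta+\eta(t)^2\,|\phi-n\cdot u_t|\Big]d\nu\lesssim\varepsilon^2.\tag{13}$$

**Step 4: The linear system.** For $\zeta\in C_c^\infty(B_{1/4};\mathbb R^k)$, let

$$\mathcal L\zeta=\int_{K\cap\{\lambda>0\}}n\,\operatorname{tr}\!\big(M_n^{-1}D^2(n\cdot\zeta)\big)\det M_n\,\bar g\,dn.$$

This operator has constant coefficients, bounded in terms of $\kappa$. It is strongly elliptic: for a $k\times m$ matrix $V$, its quadratic form satisfies
$$\int_{K\cap\{\lambda>0\}}M_n^{-1}[V^\top n,V^\top n]\det M_n\,\bar g\,dn\ge\kappa^m\int_{B_\kappa}|V^\top n|^2dn.$$

Fix $\zeta$, and let constants depend on it. By (H4) and (9),
$$b\cdot\int\zeta\,dt+\int n\cdot(\zeta(\sigma)-\zeta(t))\,d\nu=O(\varepsilon^{4/3}).$$

Put $a=\sqrt\varepsilon$. By (6), (13), and the Cauchy–Schwarz inequality, the states with $\lambda\le a$ contribute $O(\varepsilon\sqrt a)$ to the second integral. On $\{\lambda>a\}$, replace $\zeta(\sigma)-\zeta(t)$ with $D\zeta(t)M_n^{-1}\nabla_t\phi$. Then integrate by parts in $t$ and replace $\phi$ with $n\cdot u_t$. By (13), each replacement costs $O(\varepsilon^2/a)$. Restoring the range $0<\lambda\le a$ in the coefficients costs $O(\varepsilon a)$. Thus

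$$\int u_t\cdot\mathcal L\zeta\,dt=b\cdot\int\zeta\,dt+O(\varepsilon^{5/4}).\tag{14}$$

Consider any sequence of data satisfying (H1)–(H4), with $\kappa$ and $\Lambda$ fixed and $\varepsilon\to0$. Along a subsequence, $b/\varepsilon$ and the coefficients of $\mathcal L$ converge, and $u_t/\varepsilon$ converges weakly in $L^2(B_{1/4})$ to some $f$. By (5), $\|f\|_{L^2}$ is bounded in terms of $m$ alone.

By (14), $f$ solves a strongly elliptic system with constant coefficients and a constant right-hand side. Testing against a fixed function bounds that right-hand side in terms of $\kappa,m,k$. The interior estimates for such systems (Giaquinta, 1983, Chapter III) give
$$\|f\|_{C^3(B_{1/8})}\le C_0,$$
where $C_0$ depends only on $\kappa,m,k$. In particular, it does not depend on $\Lambda$.

Let $P_\infty$ be the second-order Taylor polynomial of $f$ at zero. We can fix $\theta$ and $C_*$, depending only on $\kappa,m,k,\beta$, so that

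$$\sup_{B_\theta}|f-P_\infty|\le\tfrac12\theta^{2+\beta},\qquad\sup_{B_1}|P_\infty|\le C_*.\tag{15}$$

**Step 5: Conclusion.** Suppose that the lemma fails for these constants and some $\Lambda$. Apply Step 4 to a sequence of counterexamples with $\varepsilon\to0$.

Consider the $2k$ balls of radius $\kappa/(4\sqrt k)$ centered at $\pm\kappa/2$ times the coordinate vectors. By (13), each contains a point $n^i$, depending on $\varepsilon$, at which
$$\int_{B_{1/4}}\big(|\nabla_t\phi|^2+|\phi-n^i\cdot u_t|\big)\,dt\lesssim\varepsilon^2.$$
These points satisfy $\max_in^i\cdot y\gtrsim|y|$ for all $y$. The functions
$$\psi_i=\phi(\cdot,n^i)/\varepsilon-n^i\cdot f$$
are bounded in $H^1(B_{1/8})$ and tend to zero as distributions. The embedding $H^1\subset L^\gamma$ is compact on this ball, so $\|\psi_i\|_{L^\gamma}\to0$.

Put $P=\varepsilon P_\infty$, and let $W$ be the set in (4). It is empty if $h\ge2$. For an item that contributes to $W$, (15) gives $|u-\varepsilon f(\sigma)|>h/2$. Hence $n^i\cdot(u-\varepsilon f(\sigma))\gtrsim h$ for some $i$. By the definition of $\phi$,
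$$\varepsilon\psi_i(t)\ge n^i\cdot(u-\varepsilon f(\sigma))-C\big(\varepsilon^3+|t-\sigma|^2+\varepsilon|t-\sigma|\big).$$
Since $h\gtrsim\varepsilon$, the right side is $\gtrsim h$ whenever $|t-\sigma|$ is below a small constant times $\sqrt h$. Chebyshev's inequality now gives
$$[W]_h\lesssim(\varepsilon/h)^\gamma\sum_i\|\psi_i\|_{L^\gamma}^\gamma,$$
uniformly in $h\ge\theta^{2+\beta}\varepsilon$. So (4) holds far enough along the sequence, a contradiction. ∎

### A.3 Proof of Theorem 2

**Step 1: Normalization.** Fix a simple nondegenerate point at which (1) and Proposition 1 hold, as does Lemma 1 if $0<m<N$. Make an affine change of coordinates and subtract an affine function from $v$. We may then assume that the point is $0$ and that
$$\ell_0=0,\qquad D^2v(0)=\operatorname{diag}(I_m,-I_k),\qquad E_0=\{0\}\times\mathbb R^k.$$

Near zero, define the local Legendre transform by $w(\nabla v(x))=x\cdot\nabla v(x)-v(x)$. It is $C^4$, and $\nabla w$ inverts $\nabla v$. The tangent plane with slope $q=(s,z)\in\mathbb R^m\times\mathbb R^k$ is $\ell^q(\omega)=q\cdot\omega-w(q)$. For small $d>0$, put
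$$\Sigma=\{\nabla v(x):x\in S,\ |\nabla v(x)|\le d\}.$$

By simplicity and compactness, each $q\in\Sigma$ comes only from the point $\nabla w(q)$ of $S$. Call the remaining planes $\ell_x$, $x\in S$, *remote*. Since $p$ is differentiable at zero, compactness shows that all remote planes lie below a negative constant on a neighborhood of zero.

If $m=0$, then $0$ is isolated in $S$ by (2), and it is regular by (1) and simplicity. If $m=N$, then $v$ is strictly convex near zero. For $y$ near zero, $\ell_x(y)<v(y)$ for all $x\in S\setminus\{y\}$. Since $p\ge v$, it follows that $y\in S$, and $0$ is regular.

Assume from now on that $m,k\ge1$. Lemma 1 gives a homogeneous quadratic polynomial $P_0$ such that

$$z=P_0(s)+o(|s|^2),\qquad|z|\le C|s|^2\quad\text{on }\Sigma.\tag{16}$$

**Step 2: The induction.** Say that $\Sigma$ is *$\varepsilon$-close to $P$ at $(c,r)$* if, for all $h\ge\varepsilon$,

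$$\big[\{\sigma\in B_1:\ |z-P(c+r\sigma)|>hr^2\text{ for some }(c+r\sigma,z)\in\Sigma\}\big]_h\le(\varepsilon/h)^\gamma.$$

This implies that $|z-P(s)|\le C\varepsilon^{\gamma/(\gamma+m/2)}r^2$ for all $(s,z)\in\Sigma$ with $|s-c|<r$.

The parameters are chosen in the following order: $d$; then $\kappa$; then $\theta$ and $C_*$ from Lemma 2; then a small $\varepsilon_0$; and finally a small $r_0$. Constants $C$ are independent of $\theta,\varepsilon_0,r_0$. Constants $\Lambda$ may also depend on $\theta$ and $C_*$. Neither depends on the center or the scale. Put

$$r_j=\theta^jr_0,\qquad\varepsilon_j=\theta^{\beta j}\varepsilon_0,\qquad\rho_j=r_0+4\sum_{i\ge j}r_i\varepsilon_i^{-3}.$$

The sum converges, and $\rho_0/r_0$ does not depend on $r_0$. Take $r_0^\alpha\le\varepsilon_0^{13}$. Since $\beta=\alpha/13$, we then have $r_j\le r_j^\alpha\le\varepsilon_j^{13}$ for all $j$.

I claim that for every $j$ and $c\in B_{\rho_j}$, there is a polynomial $P_{c,j}$ of degree at most two such that $\Sigma$ is $\varepsilon_j$-close to $P_{c,j}$ at $(c,r_j)$. Moreover, $P_{c,0}=P_0$ and, for $j\ge1$,

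$$\sup_{|s-c|\le r_{j-1}}|P_{c,j}-P_{c,j-1}|\le C_*\varepsilon_{j-1}r_{j-1}^2.\tag{17}$$

For small $r_0$, (16) gives $|z-P_0(s)|\le\varepsilon_0r_0^2$ whenever $|s|\le2\rho_0$. This proves the claim for $j=0$. Assume it up to $j$, and write $r=r_j$, $\varepsilon=\varepsilon_j$, $R=\varepsilon^{-3}$, and $P_c=P_{c,j}$.

**Step 3: Consequences of the inductive hypothesis.** Let $c\in B_{\rho_j}$. Summing (17) gives

$$|P_c(s)-P_{c,i}(s)|\le\Lambda\varepsilon_i(r_i+|s-c|)^2\quad\text{for all }s\text{ and }i\le j.\tag{18}$$

In particular, $|D^2P_c|\le C$, while $P_c(c)$ and $V_c=DP_c(c)$ tend to zero with $r_0$. Next,

$$|z-P_c(s)|\le C(r+|s-c|)^2\quad\text{on }\Sigma.\tag{19}$$

If $|s-c|<r_0$, take the largest $i\le j$ with $|s-c|<r_i$, so that $r_i\le(r+|s-c|)/\theta$. Then (19) follows from (18) and closeness at $(c,r_i)$. The dependence on $\theta$ is absorbed by taking $\varepsilon_0$ small. If $|s-c|\ge r_0$, use (18) with $i=0$. In that case $|z-P_0(s)|$ is at most $\varepsilon_0r_0^2$ for $|s|\le2\rho_0$, and at most $C|s|^2\le4C|s-c|^2$ otherwise.

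*Holes are small.* The constant in (19) does not grow as $d$ decreases. For small $d$ and $r_0$, we therefore have $|z-P_c(c)|\le|s-c|/4+Cr^2$ on $\Sigma$. We may also assume that $D^2w$ is within $1/10$ of $\operatorname{diag}(I_m,-I_k)$ on $B_{2d}$. Put $q_c=(c,P_c(c))$ and $x_c=\nabla w(q_c)$. Taylor's formula gives, for $q=(s,z)\in\Sigma$,

$$v(x_c)-\ell^q(x_c)=w(q)-w(q_c)-x_c\cdot(q-q_c)\ge\tfrac14|s-c|^2-Cr^4.\tag{20}$$

We know that $p(x_c)\ge v(x_c)$, and no remote plane reaches $v(x_c)$. So the left side of (20) is non-positive for some $q\in\Sigma$. Hence

$$\text{for each }c\in B_{\rho_j}\text{ there is }(s,z)\in\Sigma\text{ with }|s-c|\le Cr_j^2.\tag{21}$$

The same statement holds at every earlier scale.

*Different centers agree.* If $c\in B_{\rho_{j+1}}$ and $|c'-c|\le2Rr$, then

$$|P_c(s)-P_{c'}(s)|\le\Lambda\varepsilon r^2(1+|c-c'|/r)^{2+\beta}\quad\text{for }|s-c'|\le r.\tag{22}$$

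To prove this, take the largest $i\le j$ with $|c-c'|<r_i/2$, or $i=0$ if there is none. Then $r_i\le\Lambda(r+|c-c'|)$ and $\varepsilon_i=\varepsilon(r_i/r)^\beta$. By (18), it suffices to show that
$$\widetilde P(\sigma)=r_i^{-2}(P_{c,i}-P_{c',i})(c+r_i\sigma)$$
has coefficients of size $O(\varepsilon_i)$. This is trivial for $i=0$.

For $i>0$, take $h$ to be a large constant times $\varepsilon_i$. Consider the exceptional sets in the definition of closeness at $(c,r_i)$ and $(c',r_i)$, both written in the variable $\sigma=(s-c)/r_i$. Their $\sqrt h$-neighborhoods cover at most half of $B_{1/4}$. By (21), every other $t\in B_{1/4}$ is within $Cr_i<\sqrt h$ of the $\sigma$-coordinate of a point of $\Sigma$. That point is exceptional for neither center. Hence
$$|\widetilde P(t)|\le2h+Cr_i\|\widetilde P\|.$$
The norm of a quadratic polynomial is bounded by a constant times its supremum on any subset of $B_{1/4}$ with half its measure. So $\|\widetilde P\|\le C\varepsilon_i$, which proves (22).

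**Step 4: Applying Lemma 2.** Fix $c\in B_{\rho_{j+1}}$. Parametrize states and slopes by

$$\omega(\xi,n)=x_c+(r\xi-V_c^\top n,\ n),\qquad\sigma=\frac{s-c}{r},\qquad u=\frac{z-P_c(s)}{r^2}.$$

Let the menu consist of the $q\in\Sigma$ with $|\sigma|\le R$. Expanding $w$ at $q_c$ and using (19) shows that $r^{-2}(\ell^q-\ell^{q_c})(\omega(\xi,n))$ equals the payoff (3), where
$$M_n[\sigma,\sigma]=D^2w(q_c)[(\sigma,V_c\sigma),(\sigma,V_c\sigma)]-n\cdot D^2P_c[\sigma,\sigma].$$
The remainder $e$ depends only on $q$, and $|e|\le Cr(1+|\sigma|)^3\le C\varepsilon^3$. With (21), this gives (H2). Closeness at the centers $c$ and $c'$, together with (22), gives (H3).

Call a plane *far* if it is remote or comes from $q\in\Sigma$ with $|\sigma|>R$. The rescaled payoff of a far plane has the form $\sigma\cdot\xi+a\cdot n-\Psi$, where

$$|a|\le C\Psi,\qquad R(1+|\sigma|)\le C\Psi.\tag{23}$$

For $q\in\Sigma$, this holds because (19) and (20) give $|a|\le C|\sigma|^2$ and $\Psi\ge|\sigma|^2/5$. For a remote plane, it holds because $\Psi\ge1/(Cr^2)$, $|a|\le C/r^2$, $|\sigma|\le C/r$, and $R\le1/r$. Define

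$$K=\{n:\ \omega(0,n)\in\Omega\text{ and }a\cdot n\le\Psi\text{ for every far plane}\},\qquad\bar g(n)=g(\omega(0,n)).$$

The point $x_c$ is close to the interior point $0$, and $M_0$ is close to $I_m$. With (23), this gives (H1) for some $\kappa$ that is independent of $\theta$, $c$, and $j$.

It remains to verify (H4). There are two choice problems to compare. In the *actual* problem, states in $\Omega$ choose among all planes. In the *model* problem, states with $n\in K$ choose from the menu. In either problem, a state that chooses a menu item with $|\sigma|<1$ has $|\xi|\le C$, by comparison with an item near $\sigma+\xi/|\xi|$. Restrict attention to such $\xi$. The menu items with $|\sigma|<1$ then have payoffs bounded in absolute value by $C$.

Put $\vartheta=C_1/R$, with $C_1$ a large constant. The points $\omega(\pm\xi/\vartheta,0)$ lie in $\Omega$, because $rR$ is small. There are two cases.

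- If $n\in(1-\vartheta)K$, then $\omega(\xi,n)\in\Omega$ by convexity. Each far plane pays at most $C|\sigma|-\vartheta\Psi$, so by (23) it is not chosen. The actual and model choices agree.
- If $n\notin(1+\vartheta)K$ and $\omega(\xi,n)\in\Omega$, then $\omega(0,n/(1+\vartheta))\in\Omega$ by convexity. Some far plane must therefore pay at least $\vartheta\Psi-C|\sigma|$. By (23), no menu item with $|\sigma|<1$ is chosen.

So, as regards items with $|\sigma|<1$, the two problems differ on a set of $(\xi,n)$ of measure $O(\vartheta)=O(\varepsilon^3)$.

By (D), the optimal signal assigns almost every state to its actual choice. Write $\omega_2$ and $x_2$ for the last $k$ coordinates. The martingale constraint gives $\mathbb E[(\omega_2-x_2)\cdot\zeta]=0$, where $\zeta$ is extended by zero to far planes. Where $\zeta\ne0$, we have $\omega_2-x_2=n+O(r)$. For such states with $n\in K$, we also have $g(\omega(\xi,n))=\bar g(n)+O(r^\alpha)$. The change of variables has a constant Jacobian, and $r\le r^\alpha\le\varepsilon^3$. This proves (H4).

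Lemma 2 now supplies a polynomial $P$. Put
$$P_{c,j+1}(s)=P_c(s)+r^2P((s-c)/r).$$
Then (17) holds at $j+1$. After rescaling by $\theta$, (4) says exactly that $\Sigma$ is $\varepsilon_{j+1}$-close to $P_{c,j+1}$ at $(c,r_{j+1})$. The induction is complete.

**Step 5: Passing to the limit.** For $c\in B_{r_0/2}$, the polynomials $P_{c,j}$ converge to some $P_{c,\infty}$. Put $f(c)=P_{c,\infty}(c)$. By (19), (21), and compactness, the part of $\Sigma$ over $B_{r_0/2}$ is exactly the graph of $f$.

For distinct $c,c'$ in this ball, choose $j$ with $r_{j+1}\le|c-c'|<r_j$. By (18) and (22), the derivatives of order $i\le2$ of $P_{c,\infty}-P_{c',\infty}$ at $c'$ are $O(|c-c'|^{2+\beta-i})$. Hence $f$ is $C^{2,\beta}$, with Taylor polynomials $P_{c,\infty}$. Near zero, $S=\nabla w(\operatorname{graph}f)$ is a $C^{2,\beta}$ submanifold.

At $x=\nabla w(c,f(c))$, we have $L_x=\{(-Df(c)^\top n,n):n\in\mathbb R^k\}$. Property (R1) holds at zero, and so nearby. For $q=(s,z)\in\Sigma$ and $l\in L_x$, the limits of (19) and (20) give
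$$(\ell^q-\ell_x)(x+l)\le\big(C|l|-\tfrac14\big)|s-c|^2.$$
Remote planes lie strictly below $\ell_x$ near zero. This proves (R2), so $0$ is regular. ∎

### A.4 Proof of Proposition 2

Let $x\in\mathcal M$. The derivative of $x'\mapsto\ell_{x'}(\omega)$ at $x$ along $y\in T_x$ is $D^2v(x)[y,\omega-x]$. Hence $\Gamma_x\subset x+L_x$. The matrix $M_x(\omega)$ is affine in $\omega$, positive semidefinite on $\Gamma_x$, and positive definite at $\omega=x$.

A point $\omega\in\operatorname{relint}\Gamma_x$ is a convex combination of $x$, with positive weight, and a point of $\Gamma_x$. So $\omega\in\operatorname{int}\Omega$ and $M_x(\omega)$ is positive definite. If also $\omega\in\Gamma_{x'}$, then the affine function $\ell_{x'}-\ell_x$ is non-positive on $\Gamma_x$ and vanishes at a relative interior point. It therefore vanishes at $x$, and (R2) gives $x'=x$.

By compactness, the maximizers in $p_S$ for states near $\omega$ lie near $x$. They satisfy the first-order condition on $\mathcal M$. The implicit function theorem shows that they are given by a $C^{1,\beta}$ map $\chi$. Its derivative at $\omega$ is $M_x(\omega)^{-1}A^\top$, where $A$ is the restriction of $D^2v(x)$ to $T_x$.

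Thus $\chi$ is a submersion, with Jacobian $J(x)/\det M_x(\omega)$. Its local fibers are $k$-dimensional submanifolds of $k$-dimensional pools, so they lie in the relative interiors of those pools. This proves that $\Omega^\circ$ is open. The integral identity is the coarea formula.

Finally, parametrize $\mathcal M$ locally by $x(s)$, and choose a $C^1$ orthonormal frame $F(s)$ of $L_{x(s)}$. By Fubini's theorem, the pairs $(s,n)$ for which $x(s)+F(s)n$ lies on the relative boundary of $\Gamma_{x(s)}$ form a null set. Their image under this $C^1$ map is also null. Away from those pairs, the indicator of $x(s)+F(s)n\in\Gamma_{x(s)}$ is locally constant, because the pools have a closed graph and the implicit function is locally unique. Dominated convergence gives the continuity claim. ∎

### A.5 Proof of Theorems 1 and 3

Let $\pi$ be optimal. Suppose that $x,y\in S$ have the same gradient. The parallel planes $\ell_x$ and $\ell_y$ both support $p_S$, so they coincide, and $\ell_x=p_S\ge v$ on $[x,y]$. By (T), $x=y$. Thus every point of $S$ is simple.

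By (F) and Proposition 1, almost every posterior mean is nondegenerate. Theorem 2 then gives $\pi_X(\mathcal M)=1$. By (D) and Proposition 2, $\mu_0(\Omega^\circ)=1$ and $x=\chi(\omega)$ almost surely. On $\Omega^\circ$, we have $\nabla p_S=\nabla v\circ\chi$, so $p_S$ is locally $C^{2,\beta}$. The remaining assertions of Theorem 1 follow from (R1), (R2), and Proposition 2.

For necessity in Theorem 3, the set $\mathcal M$ has full measure and so is dense in the support $S$. Its pools contain $\Omega^\circ$, and condition 2 is part of (D). The martingale constraint and Proposition 2 give (E) almost everywhere on $\mathcal M$. By continuity, (E) holds everywhere on $\mathcal M$.

For sufficiency, condition 1 and Proposition 2 define $\chi$ almost everywhere. By (E), the distribution of $(\chi(\omega),\omega)$ is a signal. Its distribution of means has a positive density on the dense subset $\mathcal M$ of $S$, so its support is $S$. Condition 2 and the closed graph of the pools give (D). The signal is therefore optimal. ∎
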